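\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\title[Kummer surfaces and hyperbolic Dehn surgery]{Deformations of Kummer surfaces perform hyperbolic Dehn surgery}
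\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We deform the Kummer surface of an abelian surface $A$ of Picard number at least three, keeping one exceptional curve $C$ and the divisor classes of $A$. We prove that on a very general deformation only the identity fixes $C$ pointwise. The action of the level two automorphism group of $A$ on $C$ varies with the periods, and becomes trivial, unitary or real on suitable loci. It follows that the level two subgroup of every Bianchi group embeds in $\SO(3)$ and in $\PSL_2(\R)$. We compute the derivative of the resulting map from $K3$ periods to Thurston's Dehn surgery space, and show that the map is dominant exactly when the class number is one. As an application, we find a lattice of $\PSL_2(\C)$ which acts on a very general Coble surface, faithfully on its rational sextic.
\end{abstract}
\maketitle

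\section{Introduction}

Let $A$ be a complex abelian surface of Picard number at least three, $A_2$ its group of $2$-torsion points, and $X=Km(A)$ its Kummer surface, with exceptional curves $N_a$ $(a\in A_2)$. The group
\[
\Gamma=\Gamma_A=\{g\in \Aut(A,0)\mid \det(dg)=1,\ g|_{A_2}=\mathrm{id}\}/\{\pm1\}
\]
acts on $X$, and it acts on $N_0=\PP(T_0A)$ by M\"obius transformations. If $\OO$ is an imaginary quadratic order and $A=(\C/\OO)^2$, then $\Gamma$ is the principal congruence subgroup $\Gamma_\OO(2)$ of the Bianchi group $\PSL_2(\OO)$, and $N_0$ is the sphere at infinity of hyperbolic space $\HH^3$. By the Torelli theorem, the action of $\Gamma$ persists under small deformations of $X$ which keep $N_0$ and the divisor classes of $A$. We study how the action on the curve varies.

One motivation is a problem of Coble. When an Enriques involution degenerates, as the Hutchinson--Weber involution does in \cite{ohashi}, it acquires a fixed rational curve and the quotient becomes a {\em Coble surface}. A general Coble surface $S$ is the blow-up of $\PP^2$ at the ten nodes of a rational sextic. Coble \cite{coble19} asked whether $\Aut(S)$, which is a lattice in $O(1,9)$, acts faithfully on the sextic. He refuted a counterexample proposed by Pompilj \cite{coble39}, and the problem is still open \cite{pieroni}. Its analogue for rational curves on $K3$ surfaces is studied in \cite{oguiso-yu}. The closest positive result that we know is due to Allcock and Dolgachev \cite{allcock-dolgachev}. They prove faithfulness for one special Coble surface, whose automorphism group is virtually free.

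The other motivation comes from hyperbolic geometry. Let $\X(\Gamma)$ be the character variety $\Hom(\Gamma,\PSL_2(\C))/\!/\PSL_2(\C)$. The following theorem is found in \cite[Chapter 5]{thurston} and \cite[Appendix B]{boileau-porti}.

\begin{thm}(Thurston)\label{thurston}
Let $\Gamma\subset\PSL_2(\C)$ be a torsion-free lattice with $n\geq1$ cusps, and choose a primitive parabolic element $\gamma_i$ for each cusp. Then $\X(\Gamma)$ is smooth of dimension $n$ at the class $\chi_0$ of the inclusion, and the functions $\tr^2\gamma_i-4$ are local coordinates there. Filling all cusps of $\HH^3/\Gamma$ along sufficiently long slopes gives closed hyperbolic manifolds, whose holonomy characters tend to $\chi_0$ as the slopes get longer.
\end{thm}

The irreducible component $\X_0$ through $\chi_0$ is called the {\em canonical component}. Our observation is that deforming the Kummer surface moves the character along $\X_0$. Information then passes in both directions. The Kummer surface proves faithfulness for very general $K3$ surfaces, and special $K3$ surfaces provide points of $\X_0$ far away from $\chi_0$.

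\begin{thm}(Theorem \ref{main1}, Corollary \ref{bianchi})\label{intro1}
There is a family of $K3$ surfaces $Y_\omega$, with smooth rational curves $C_\omega\subset Y_\omega$ and an action of $\Gamma$, which contains $(X,N_0)$ and has the following properties. Its base is a connected dense open subset of the period domain for the Picard lattice $NS(A)(2)\oplus\langle-2\rangle$.
\begin{enumerate}
\item For very general $\omega$, the identity is the only automorphism of $Y_\omega$ which fixes $C_\omega$ pointwise.
\item For some $\omega$, the group $\Gamma$ acts trivially on $C_\omega$.
\item For some $\omega$ it acts on $C_\omega$ faithfully through $\SO(3)$, and for some $\omega$ faithfully through $\PSL_2(\R)$.
\end{enumerate}
In particular, for every imaginary quadratic order $\OO$, the group $\Gamma_\OO(2)$ embeds in $\SO(3)$ and in $\PSL_2(\R)$, and its canonical component contains the trivial character.
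\end{thm}

Thus every non-cocompact arithmetic lattice of $\PSL_2(\C)$ is virtually a group of rotations of $\R^3$. Galois conjugation cannot give this, since these lattices contain unipotent elements. Embeddings of hyperbolic $3$-manifold groups in compact Lie groups of large dimension were obtained by Agol \cite{agol}.

Our second theorem says when the $K3$ surfaces account for all of Thurston's deformations. Let $\OO$ be the ring of integers of discriminant $d<0$, let $A=(\C/\OO)^2$, and let $\mathcal F$ be the $15$-dimensional moduli space of $K3$ surfaces polarized by $NS(A)(2)\oplus\langle-2\rangle$.

\begin{thm}(Proposition \ref{rational}, Theorem \ref{main2})\label{intro2}
The action on $C_\omega$ defines a rational map $\mathcal F\dashrightarrow\X_0$, and the following conditions are equivalent.
\begin{enumerate}
\item $\OO$ has class number one.
\item Every character near $\chi_0$ comes from the action of $\Gamma$ on some $C_\omega$.
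\item The map $\mathcal F\dashrightarrow \X_0$ is dominant.
\end{enumerate}
The map is dominant and generically finite exactly for $d=-11$, $-19$, $-43$, $-67$, $-163$.
\end{thm}

For these five fields, the canonical component of a hyperbolic $3$-manifold is therefore dominated by an orthogonal modular variety of the same dimension. The key is a formula for the derivative of the map at the Kummer surface. Its entries are the values of $\wp''$ at $2$-torsion points (Proposition \ref{derivative}).

Section \ref{kummer} constructs the family and Section \ref{action} proves Theorem \ref{intro1}. The derivative is computed in Section \ref{quadric}, and Theorem \ref{intro2} is proved in Section \ref{periods}.

In the last section we return to Coble surfaces. We show that $\Gamma_{\Z[i]}(2)$ acts on a very general Coble surface, faithfully on the sextic, and that all its long Dehn fillings are realized on Coble surfaces. We do not settle Coble's problem for the whole group $\Aut(S)$. Remark \ref{remains} describes what is missing.

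\section{Kummer surfaces and their deformations}\label{kummer}

Root lattices are negative definite, and a {\em root} is a vector of square $-2$. ``Very general'' means outside a countable union of proper analytic subsets. Put $\Lambda=H^2(X,\Z)$.

We use the Torelli theorem and the surjectivity of the period map in the following form \cite[Chapter VIII]{BHPV}, \cite[Chapters 6--8]{huybrechts}. Given a period and a Weyl chamber in the set of real $(1,1)$-classes of positive square, there is a unique marked $K3$ surface with this period and this K\"ahler cone. Marked $K3$ surfaces have a fine moduli space, on which the period map is a local isomorphism. We also use two facts on lattices \cite[Theorems 1.12.4 and 1.14.4]{nikulin79}.
\begin{itemize}
\item An even lattice of signature $(t_+,t_-)$ embeds primitively in the indefinite even unimodular lattice of signature $(l_+,l_-)$ if $t_\pm\le l_\pm$ and $2(t_++t_-)\le l_++l_-$.
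\item The primitive embedding in $\Lambda$ of an even hyperbolic lattice of rank at most $10$ is unique up to $O(\Lambda)$.
\end{itemize}

Let $\delta$ be the class of $N_0$ and $\omega_0$ the period of $X$. Let $M\simeq NS(A)(2)$ be the orthogonal complement of the sixteen curves $N_a$ in $NS(X)$, and let $\mathcal P\subset M_\R$ be its positive cone.

\begin{lem}\label{basic}
\begin{enumerate}
\item $\Gamma$ acts trivially on $M^\perp$, preserves $\mathcal P$, and is a subgroup of finite index in $O(M)$.
\item $M\oplus\Z\delta$ is primitive in $\Lambda$.
\item The only roots of $NS(X)$ orthogonal to a vector of $\mathcal P$ are the $\pm N_a$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $\Gamma$ fixes the $2$-form, hence the transcendental lattice, and it fixes each class $N_a$. The algebra $\End(A)\otimes\R$ consists of the real or the complex $2\times2$ matrices, according as the Picard number is $3$ or $4$. So $\Gamma$ is an arithmetic lattice in $\PSL_2(\R)$ or $\PSL_2(\C)$. The action on symmetric or Hermitian matrices identifies this Lie group with the identity component of $O(M_\R)$. Since $O(M)$ is discrete, the index is finite.

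(2) Suppose $m+c\delta\in\Lambda$ with $m\in M_\Q$. Pairing with $\frac12\sum N_a\in\Lambda$ gives $c\in\Z$, and then $m\in M$.

(3) A vector of $\mathcal P$ comes from an ample real class on $A$, so it is positive on every curve other than the $N_a$. A root of $NS(X)$ is effective up to sign, and the claim follows.
\end{proof}

\noindent\textbf{The family.}
Let $T=(M\oplus\Z\delta)^\perp$, and let $\D$ be the connected component containing $\omega_0$ of
\[
\{[\omega]\in\PP(T_\C)\mid (\omega^2)=0,\ (\omega,\overline\omega)>0\}.
\]
For a root $r\in\Lambda$, let $r_M\in M^*$ and $r_T\in T^*$ be its orthogonal projections. We call $r$ {\em obstructing} if $(r_M^2)<0$, and put
\[
\D^\circ=\D-\bigcup_{r\text{ obstructing}}r^\perp .
\]
An obstructing root is orthogonal to some vector of $\mathcal P$. By Lemma \ref{basic} (3) it is not orthogonal to $\omega_0$, and in particular $r_T\neq0$. Since $(r_T^2)\geq-2$, the hyperplanes removed are locally finite in $\D$. Hence $\D^\circ$ is a connected dense open set containing $\omega_0$.

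For $\omega\in\D^\circ$, let $R(\omega)$ be the finite system of roots orthogonal to both $\omega$ and $M$. It contains $\delta$. By the definition of $\D^\circ$, every root orthogonal to $\omega$ and to one vector of $\mathcal P$ lies in $R(\omega)$. By local finiteness, $R(\omega')\subset R(\omega)$ for all $\omega'$ near $\omega$, and $R(\omega)=\{\pm\delta\}$ on a dense open set.

Fix $\eta\in T_\R$ which is orthogonal to no root of $M^\perp$ except $\pm\delta$. Call $r\in R(\omega)$ {\em positive} if $(r,\eta)>0$ or $r=\delta$. These are the roots which are positive on $\eta-t\delta$ for small $t>0$, and $\delta$ is a simple root among them. There is a unique Weyl chamber whose closure contains $\mathcal P$ and on which these roots are positive. Let $Y_\omega$ be the marked $K3$ surface with period $\omega$ and this K\"ahler cone. The classes in $\mathcal P$ are nef on $Y_\omega$, and the curves orthogonal to them are the simple roots of $R(\omega)$. In particular $\delta$ is the class of a smooth rational curve $C_\omega$.

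\begin{prop}\label{family}
The surfaces $Y_\omega$ form a smooth family over $\D^\circ$, on which $\Gamma$ acts holomorphically and fiberwise. The curves $C_\omega$ form an invariant $\PP^1$-bundle. The pair $(Y_{\omega_0},C_{\omega_0})$ is equivariantly isomorphic to $(X,N_0)$.
\end{prop}
\begin{proof}
Fix $\omega\in\D^\circ$ and $h\in\mathcal P$. For $\omega'$ near $\omega$ put
\[
\kappa(\omega')=h+t\,\eta(\omega')-t^2\delta,
\]
where $\eta(\omega')$ is the $(1,1)$-part of $\eta$. Take $t>0$ so small that $\kappa(\omega)$ is a K\"ahler class of $Y_\omega$. Then $\kappa(\omega')$ is a K\"ahler class on the small deformation of $Y_\omega$ with period $\omega'$. By compactness, if $\omega'$ is close enough to $\omega$, any root orthogonal to $\omega'$ and to a point of the segment $[h,\kappa(\omega')]$ belongs to $R(\omega)$. Its pairing with $\kappa(\omega')$ then equals its pairing with $\kappa(\omega)$. So $\kappa(\omega')$ lies in the chamber chosen for $\omega'$, and this deformation is $Y_{\omega'}$. Thus $\omega\mapsto Y_\omega$ is a holomorphic section of the period map, and we pull back the universal family.

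An element of $\Gamma$ fixes $\omega$ and every root of $R(\omega)$, and it preserves $\mathcal P$. Hence, as a change of marking, it fixes every point of this section, and so it acts on the family. The curves $C_\omega$ form a $\PP^1$-bundle because $h^0(\OO_{Y_\omega}(C_\omega))=1$ for all $\omega$.

Finally, the chamber chosen at $\omega_0$ differs from the K\"ahler cone of $X$ by reflections in some $N_a$ with $a\neq0$. These reflections fix $\delta$ and commute with $\Gamma$.
\end{proof}

We write $\rho_\omega\colon\Gamma\to\Aut(C_\omega)\simeq\PSL_2(\C)$ for the action on the curve. Its class defines a holomorphic map
\[
\chi\colon\D^\circ\longrightarrow\X(\Gamma).
\]
Let $G$ be the group of isometries of $\Lambda$ which preserve $\D$ and are the identity on $M\oplus\Z\delta$.

\begin{lem}\label{invariant}
The map $\chi$ is $G$-invariant and independent of $\eta$.
\end{lem}
\begin{proof}
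If $R(\omega)=\{\pm\delta\}$, the chamber does not depend on $\eta$, and $g\in G$ sends it to the chamber of $g\omega$. Since $g$ commutes with $\Gamma$, it induces an equivariant isomorphism of the pairs. Such $\omega$ are dense, so the lemma follows by continuity.
\end{proof}

\section{The action on the rational curve}\label{action}

We first find a period where $\rho_\omega$ is trivial, and then consider real structures.\\

\noindent\textbf{A $D_4$ configuration.}
Write $\Lambda\simeq U\oplus\Lambda'$ with $\Lambda'=U^2\oplus E_8^2$, and embed $M\oplus D_4$ primitively in $\Lambda'$. By Lemma \ref{basic} (2) and the uniqueness of embeddings, we may assume that this copy of $M$ is the given one and that the central simple root of $D_4$ is $\delta$. Let $r_1,r_2,r_3$ be the other simple roots. Their projections to $T_\R$ are linearly independent. Throughout this section we choose $\eta$ so that $(r_j,\eta)>0$ for $j=1,2,3$.

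The orthogonal complement $T'$ of $M\oplus D_4$ in $\Lambda'$ is hyperbolic. Choose $x\in U_\R$ and $y\in T'_\R$ with $(x^2)=(y^2)>0$, neither lying in a proper rational subspace. After changing the sign of $y$ if necessary, $\omega_1=x+iy$ is a point of $\D$.

\begin{prop}\label{trivial}
The point $\omega_1$ lies in $\D^\circ$, the system $R(\omega_1)$ is $D_4$, and $\rho_{\omega_1}$ is trivial.
\end{prop}
\begin{proof}
We have $\omega_1^\perp\cap\Lambda=M\oplus D_4$. Squares in $M$ are divisible by $4$, so this lattice contains no obstructing root. This gives the first two claims. By the choice of $\eta$, the simple roots of $R(\omega_1)$ are $\delta,r_1,r_2,r_3$. Hence $Y_{\omega_1}$ contains three disjoint $\Gamma$-invariant curves, each meeting $C_{\omega_1}$ in one point. So $\Gamma$ fixes three distinct points of $C_{\omega_1}$.
\end{proof}

\noindent\textbf{Real structures.}
Let $s$ be an involution of $\Lambda$ which is $-1$ on $M\oplus\Z\delta$ and whose invariant lattice is hyperbolic. Both eigenspaces of $s$ on $T_\R$ contain vectors of positive square. Therefore
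\[
\D_s=\{[\omega]\in\D\mid [s\omega]=[\overline\omega]\}
\]
is nonempty. As the fixed locus of an antiholomorphic involution, it is a totally real submanifold of maximal dimension. A proper analytic subset of $\D$ or $\D^\circ$ meets it in a nowhere dense set. By Baire's theorem, very general points of $\D^\circ$ are dense in $\D_s$.

\begin{lem}\label{real}
Let $\omega\in\D_s\cap\D^\circ$ and suppose that $s=-1$ on $R(\omega)$. Then $s$ is induced by an antiholomorphic involution of $Y_\omega$, which commutes with $\Gamma$, preserves $C_\omega$, and depends continuously on $\omega$.
\end{lem}
\begin{proof}
The isometry $-s$ fixes $\mathcal P$ and $R(\omega)$ pointwise, so it preserves the K\"ahler cone $\mathcal K$ of $Y_\omega$. Thus $s$ sends $(\omega,\mathcal K)$ to $(\overline\omega,-\mathcal K)$, which are the period and the K\"ahler cone of the conjugate surface. The Torelli theorem gives the involution, and it is continuous in $\omega$ because the moduli space is fine. It commutes with $\Gamma$ because it does so on cohomology. It sends $C_\omega$ to a curve of class $-s\delta=\delta$.
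\end{proof}

\begin{thm}\label{main1}
\begin{enumerate}
\item For very general $\omega\in\D^\circ$, we have $NS(Y_\omega)=M\oplus\Z\delta$, and the restriction map $\Aut(Y_\omega,C_\omega)\to\Aut(C_\omega)$ is injective.
\item For some $\omega\in\D^\circ$, the representation $\rho_\omega$ is trivial.
\item For some $\omega\in\D^\circ$, it is injective and conjugate into $\SO(3)$.
\item For some $\omega\in\D^\circ$, it is injective and conjugate into $\PSL_2(\R)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The representation $\rho_{\omega_0}$ is the action on $\PP(T_0A)$, which is faithful. So for each $\gamma\neq1$ the equation $\rho_\omega(\gamma)=1$ defines a proper analytic subset of the connected manifold $\D^\circ$. Hence $\rho_\omega$ is injective for very general $\omega$.

For very general $\omega$, the transcendental lattice is $T$ and its only Hodge isometries are $\pm1$. An isometry of $\Lambda$ equal to $1$ on $M\oplus\Z\delta$ and to $-1$ on $T$ would force $M=NS(A)(2)$ to be $2$-elementary. Then $NS(A)$ would be even unimodular, which is impossible in signature $(1,2)$ or $(1,3)$. Therefore
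\begin{equation}\label{inclusions}
\Gamma\subset\Aut(Y_\omega,C_\omega)\subset O(M).
\end{equation}
The kernel $K$ of the restriction map meets $\Gamma$ trivially, so it is finite by Lemma \ref{basic} (1). The subspace of $M_\R$ fixed by $K$ is nonzero, since $K$ preserves $\mathcal P$. It is $\Gamma$-invariant, since $K$ is normal. The lattice $\Gamma$ acts irreducibly on $M_\R$, and so $K=1$.

(2) This is Proposition \ref{trivial}.

(3) Let $s$ be the action of an Enriques involution on the $K3$ lattice. Its eigenlattices are
\[
\Lambda_+=U(2)\oplus E_8(2),\qquad \Lambda_-=U\oplus U(2)\oplus E_8(2).
\]
Since $NS(A)$ embeds primitively in $U\oplus E_8$ and $U$ contains a root, $M\oplus\Z\delta$ embeds primitively in $\Lambda_-$. By the uniqueness of embeddings in $\Lambda$, we may assume that $s=-1$ on the given $M\oplus\Z\delta$. Take $\omega\in\D_s\cap\D^\circ$ such that $R(\omega)=\{\pm\delta\}$ and $\rho_\omega$ is injective, and apply Lemma \ref{real}. An antiholomorphic involution of a $K3$ surface with invariant lattice $U(2)\oplus E_8(2)$ has no fixed point \cite[Theorem 3.10.6]{nikulin79}. So it acts on $C_\omega$ as the antipodal map, whose centralizer in $\PSL_2(\C)$ is $\SO(3)$.

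(4) Let $s$ be $1$ on $U$ and $-1$ on $\Lambda'$, in the decomposition used for $\omega_1$. Then $\omega_1\in\D_s$. For $\omega\in\D_s$ near $\omega_1$ we have $R(\omega)\subset D_4\subset\Lambda'$, so Lemma \ref{real} applies. At $\omega_1$ the involution preserves all four curves of the $D_4$ configuration, hence it has fixed points on $C_{\omega_1}$. By continuity its fixed locus on $C_\omega$ is a circle for all nearby $\omega\in\D_s$. This circle is $\Gamma$-invariant. A fixed finite set of generators of $\Gamma$ acts by maps close to the identity, so $\Gamma$ preserves its orientation. It remains to take such an $\omega$ for which $\rho_\omega$ is injective.
\end{proof}

Now let $\OO$ be an imaginary quadratic order and $A=(\C/\OO)^2$. A matrix $1+2b$ of determinant $1$ has trace $2-4\det b$, while a noncentral torsion element of $\SL_2(\OO)$ has trace $0$ or $\pm1$. Hence $\Gamma=\Gamma_\OO(2)$ is torsion-free, and Theorem \ref{thurston} applies to it.

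\begin{cor}\label{bianchi}
The group $\Gamma_\OO(2)$ embeds in $\SO(3)$ and in $\PSL_2(\R)$, and it is residually torsion-free nilpotent. Its canonical component $\X_0$ contains $\chi(\D^\circ)$, and in particular the trivial character.
\end{cor}
\begin{proof}
The embeddings are given by the theorem. Since $\D^\circ$ is a connected complex manifold, the Zariski closure of $\chi(\D^\circ)$ is irreducible. It contains the smooth point $\chi_0=\chi(\omega_0)$, so it lies in $\X_0$.

Take a small holomorphic disk centered at $\omega_1$ which contains a point where $\rho_\omega$ is injective. Trivialize the $\PP^1$-bundle over it. Taylor expansion then embeds $\Gamma$ in the kernel of $\mathrm{PGL}_2(\C[[t]])\to\mathrm{PGL}_2(\C)$. The reductions of this kernel modulo the powers of $t$ are torsion-free nilpotent.
\end{proof}

\section{The double quadric model}\label{quadric}

In this section and the next, $\OO$ is the ring of integers of an imaginary quadratic field $k$ of discriminant $d$, and $A=(\C/\OO)^2$. Then $T_\C$ is spanned by $\omega_0$, $\overline\omega_0$ and the fifteen classes $N_a$ with $a\neq0$. Normalize periods near $\omega_0$ by $(\omega,\overline\omega_0)=(\omega_0,\overline\omega_0)$. The functions
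\[
\eps_a=(\omega,N_a),\qquad a\in A_2-\{0\},
\]
are local coordinates on $\D$ at $\omega_0$. The reflection in $N_a$ belongs to $G$ and changes the sign of $\eps_a$ alone. By Lemma \ref{invariant}, $\chi$ is a holomorphic function of the squares $z_a=\eps_a^2$. We denote this function by
\[
\Psi\colon(\C^{15},0)\longrightarrow(\X_0,\chi_0).
\]

The cusps of $\Gamma$ are the $\Gamma$-orbits of lines in $k^2$, or equivalently of elliptic curves $E\subset A$ through $0$. For each cusp choose a primitive parabolic element $\gamma_E$ preserving $E$, and put $\tau_E=\tr^2\gamma_E-4$. Let $\wp_E$ be the Weierstrass function of $E$ in any linear coordinate. The goal of this section is the following formula.

\begin{prop}\label{derivative}
There is a constant $c_E\neq0$ such that, at the origin,
\[
d(\tau_E\circ\Psi)=c_E\sum_{a\in E_2-\{0\}}\wp_E''(a)\,dz_a .
\]
\end{prop}

\noindent\textbf{The model.}
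Since $\OO$ is a Dedekind domain, we can write $A=E\times E'$. Use the coordinate $x=\wp_E$ on $E/\{\pm1\}$, and a coordinate $y$ on $E'/\{\pm1\}$ vanishing at the origin. Then $X$ is the minimal resolution of the double cover
\[
w^2=F_0=f(x)g(y),\qquad f(x)=4(x-e_1)(x-e_2)(x-e_3),
\]
of $\PP^1\times\PP^1$. Here $f$ is regarded as a binary quartic vanishing at $\infty$, and $g$ is a binary quartic with $g(0)=0$. We identify $A_2$ with the set of nodes of the curve $F_0=0$. The origin is $o=(\infty,0)$, and the other points of $E_2$ are the $(e_j,0)$.

Let $\ell,\ell'\in M$ be the classes of the fibers of the two projections, so that $(\ell,\ell')=2$. They are primitive, isotropic and nef on every $Y_\omega$. Hence the two elliptic pencils extend to the family near $\omega_0$. They give morphisms $Y_\omega\to\PP^1\times\PP^1$ of degree two, which contract exactly the curves of $R(\omega)$. So $Y_\omega$ is the minimal resolution of $w^2=F_\omega$, where $F_\omega$ is a form of bidegree $(4,4)$ depending holomorphically on $\omega$, and $F_{\omega_0}=F_0$. After a holomorphic change of coordinates, the image of $C_\omega$ is always $o$.

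Thus $F_\omega$ lies in the $22$-dimensional space $V$ of forms singular at $o$. We define two kinds of holomorphic functions on $V$ near $F_0$. For $F\in V$, the polynomial $F(x,0)$ has degree at most two, and we let $\Delta(F)$ be its coefficient of $x^2$. For $a\neq0$, fix an affine chart around $a$, and let $v_a(F)$ be the value of $F$ at its unique critical point near $a$. For $a=(e_j,0)$ we use the chart $(x,y)$.

\begin{lem}\label{critical}
We can write $\Delta=\sum_{a\neq0}b_av_a$ with holomorphic functions $b_a$. We have $b_a(F_0)=4/f'(e_j)$ for $a=(e_j,0)$, and $b_a(F_0)=0$ for $a\notin E_2$.
\end{lem}
\begin{proof}
The differential of $v_a$ at $F_0$ is the evaluation $P\mapsto P(a)$. A form of bidegree $(4,4)$ can take arbitrary values at the sixteen nodes. Adding multiples of $f$ and $g$, we can kill its first derivatives at $o$ without changing these values. Hence the fifteen differentials $dv_a$ are independent on $V$, and the common zero locus of the $v_a$ is smooth of dimension $7$ at $F_0$.

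This locus contains the $7$-dimensional manifold of products $\tilde f(x)\tilde g(y)$ with $\tilde f(\infty)=\tilde g(0)=0$, so the two coincide near $F_0$. Since $\Delta$ vanishes on such products, it belongs to the ideal generated by the $v_a$. The values $b_a(F_0)$ are determined by $d\Delta$. They are read off from the Lagrange interpolation formula
\[
\Delta(P)=\sum_{j=1}^3\frac{4P(e_j,0)}{f'(e_j)}. \qedhere
\]
\end{proof}

\begin{lem}\label{vanishing}
As $\omega\to\omega_0$, we have $v_a(F_\omega)=O(\eps_a^2)$ for all $a\neq0$. There is a constant $c\neq0$, independent of $j$, such that
\[
v_a(F_\omega)=\bigl(c\,f'(e_j)^2+o(1)\bigr)\,\eps_a^2\qquad\text{for }a=(e_j,0).
\]
\end{lem}
\begin{proof}
The period $\omega$ is the class of $\lambda(\omega)\,dx\wedge dy/w$, for a nowhere vanishing holomorphic function $\lambda$. By the Morse lemma with parameters, $F_\omega=v_a+\xi\zeta$ in local coordinates $\xi,\zeta$ near $a$. So the $2$-form equals $J\,d\xi\wedge d\zeta/w$ there, with $J$ a nowhere vanishing holomorphic function of $(\xi,\zeta,\omega)$.

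If $v_a=0$, then $\pm N_a$ is the exceptional curve over the node and $\eps_a=0$. Otherwise $\pm N_a$ is represented by the vanishing sphere of $w^2=v_a+\xi\zeta$. On this sphere $|\xi|=|\zeta|$, and $w$ runs over the segment between $\pm\sqrt{v_a}$. Since $d\xi\wedge d\zeta/w=2\,d\xi\wedge dw/\xi$, we obtain
\[
\eps_a=\pm8\pi i\sqrt{v_a}\,\bigl(J(0,0,\omega_0)+o(1)\bigr).
\]
For $a=(e_j,0)$ we may take $\xi=f(x)$ and $\zeta=g(y)$ at $\omega_0$. Then $J(0,0,\omega_0)=\lambda(\omega_0)/(f'(e_j)g'(0))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{derivative}]
From $(\wp_E')^2=f(\wp_E)$ we get $f'(e_j)=2\wp_E''(a)$ for $a=(e_j,0)$. The two lemmas therefore give
\begin{equation}\label{expansion}
\Delta(F_\omega)=8c\sum_{a\in E_2-\{0\}}\wp_E''(a)\,\eps_a^2+o(|\eps|^2).
\end{equation}
In particular $\Delta(F_\omega)\neq0$ on a dense open set near $\omega_0$. It suffices to show that, on this set, $\tau_E(\chi(\omega))/\Delta(F_\omega)$ has a nonzero limit as $\omega\to\omega_0$.

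Put $u=1/x$. The curve $C_\omega$ is the projectivized tangent cone of the double cover at $o$. It is a conic
\[
w^2=\Delta u^2+\alpha\,uy+\beta\,y^2
\]
with coefficients holomorphic in $\omega$, and $\alpha\neq0$. The automorphism $\gamma_E$ fixes the class of the pencil $y=\text{const}$, and it preserves $C_\omega$. So it preserves the fiber $y=0$. Hence it permutes the two points
\[
(u:y:w)=(1:0:\pm\sqrt\Delta)
\]
where the rest of this fiber meets $C_\omega$. A M\"obius transformation which exchanges two points is an involution. Since $\rho_\omega(\gamma_E)$ is close to a nontrivial parabolic element, it fixes both points.

Choose an affine coordinate on $C_\omega$, holomorphic in $\omega$ and finite at $(1:0:0)\in C_{\omega_0}$. Let $m_\pm$ be the coordinates of the two fixed points. Represent $\rho_\omega(\gamma_E)$ by a matrix of determinant one, with lower left entry $q(\omega)$. The equation of the fixed points gives
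\[
\tr^2\rho_\omega(\gamma_E)-4=q(\omega)^2\,(m_+-m_-)^2 .
\]
Here $q(\omega_0)\neq0$, because the only fixed point of $\rho_{\omega_0}(\gamma_E)$ is finite. Since $\alpha\neq0$, the function $w/u$ is a local coordinate on the conic near $(1:0:0)$. Hence $(m_+-m_-)^2/\Delta$ has a nonzero limit. Together with (\ref{expansion}), this proves the proposition.
\end{proof}

\section{Periods and the canonical component}\label{periods}

The quotient $\mathcal F=\D/G$ is a quasi-projective variety of dimension $15$. It is the moduli space of $(M\oplus\Z\delta)$-polarized $K3$ surfaces \cite{dolgachev}.

\begin{prop}\label{rational}
The map $\chi$ descends to a rational map $\mathcal F\dashrightarrow\X_0$.
\end{prop}
\begin{proof}
Take an algebraic family of such surfaces over an irreducible variety $B$ dominating $\mathcal F$. We equip it with line bundles representing a basis of $M\oplus\Z\delta$, so that a very general fiber is some $Y_\omega$ with its given polarization. These data are defined over a countable field. Hence a very general fiber, with its line bundles, is isomorphic as a scheme to the geometric generic fiber. So the curve of class $\delta$ and the action of $\Gamma$ exist on the geometric generic fiber.

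The group $\Gamma$ is finitely presented. After replacing $B$ by an \'etale cover of an open subset, the action extends over $B$ and the curves form a trivial $\PP^1$-bundle. This gives a morphism $B\to\X(\Gamma)$. On a very general fiber the action agrees with that of Proposition \ref{family} on $M\oplus\Z\delta$, so by (\ref{inclusions}) the two actions coincide. By Lemma \ref{invariant}, the morphism is constant on the general fibers of $B\to\mathcal F$. It therefore descends to a rational map, which agrees with $\chi$ and takes values in $\X_0$ by Corollary \ref{bianchi}.
\end{proof}

Next we count the cusps. The group $\SL_2(\OO)$ has $h$ orbits on $\PP^1(k)$, where $h$ is the class number. It maps onto $\SL_2(\OO/2)$, which has order $36$, $48$ or $60$ according as $2$ is split, ramified or inert. For $d<-4$, the stabilizer of a point of $\PP^1(k)$ is $\{\pm1\}$ times a unipotent group $\Z^2$, and its image modulo $2$ has order $4$. So the number of cusps of $\Gamma$ is
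\begin{equation}\label{cusps}
n=9h,\quad 12h\quad\text{or}\quad15h\qquad(d<-4).
\end{equation}
We call a cusp {\em principal} if it lies in the $\SL_2(\OO)$-orbit of $\infty$. For every $d$, the principal cusps correspond to the unimodular vectors of $(\OO/2)^2$ modulo $\OO^\times$. In particular $n=5$ for $d=-3$ and $n=6$ for $d=-4$.

\begin{lem}\label{independent}
The differentials $d(\tau_E\circ\Psi)$ of the principal cusps are linearly independent at the origin.
\end{lem}
\begin{proof}
Identify $A_2$ with $(\OO/2)^2$. Let $\wp$ be the Weierstrass function of $\C/\OO$, with invariants $g_2,g_3$. Put $p(u)=\wp''(u/2)$ for $0\neq u\in\OO/2$. The three values of $p$ are the nonzero numbers
\[
p_1=2(e_1-e_2)(e_1-e_3),\quad p_2=2(e_2-e_1)(e_2-e_3),\quad p_3=2(e_3-e_1)(e_3-e_2).
\]
The cusp of a unimodular vector $v$ is represented by the image of the embedding $t\mapsto t\tilde v$ of $\C/\OO$, where $\tilde v\in\OO^2$ is a unimodular lift of $v$. By Proposition \ref{derivative}, its differential is a nonzero multiple of $\sum_{u\neq0}p(u)\,dz_{uv}$.

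Form the matrix with these rows, and keep only the columns of unimodular points. It splits into blocks, one for each $(\OO/2)^\times$-orbit of unimodular vectors. For $d=-3,-4$, the group $\OO^\times$ maps onto $(\OO/2)^\times$, so each block is a single nonzero row. For $d<-4$ we have $g_2g_3\neq0$, and each block is the square matrix
\[
\bigl(p(u^{-1}u')\bigr)_{u,u'\in(\OO/2)^\times}.
\]
If $2$ splits, it is one nonzero number. If $2$ ramifies, then after relabeling its determinant is
\[
p_1^2-p_2^2=-12e_3(e_1-e_2)^3,
\]
which is nonzero since $g_3=4e_1e_2e_3$. If $2$ is inert, the block is a circulant of size three. We have $p_1p_2+p_2p_3+p_3p_1=0$ and $p_1+p_2+p_3=3g_2/2$. So its determinant is
\[
p_1^3+p_2^3+p_3^3-3p_1p_2p_3=(3g_2/2)^3\neq0. \qedhere
\]
\end{proof}

\begin{thm}\label{main2}
The following conditions are equivalent.
\begin{enumerate}
\item $\OO$ has class number one.
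\item $\Psi$ is a submersion at the origin.
\item $\chi(\D^\circ)$ contains a neighborhood of $\chi_0$ in $\X(\Gamma)$.
\item The rational map $\mathcal F\dashrightarrow\X_0$ is dominant.
\end{enumerate}
If $2$ is inert and $d\neq-3$, then $\Psi$ is an immersion, whatever the class number. The map in (4) is dominant and generically finite exactly for $d=-11$, $-19$, $-43$, $-67$, $-163$, and in these cases $\Psi$ is a local isomorphism.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): All cusps are principal, so this follows from Lemma \ref{independent} and Theorem \ref{thurston}.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.

(4)$\Rightarrow$(1): If $h\geq2$, then (\ref{cusps}) gives $\dim\X_0\geq18>\dim\mathcal F$.

If $2$ is inert and $d\neq-3$, there are fifteen principal cusps, and Lemma \ref{independent} shows that $d\Psi$ is injective. Finally, $n=15$ holds exactly when $h=1$, $2$ is inert and $d\neq-3$. By the Baker--Heegner--Stark theorem, this happens for the five discriminants listed.
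\end{proof}

\begin{cor}\label{filling}
Suppose that $\OO$ has class number one. Let $W$ be a closed hyperbolic manifold obtained by filling all cusps of $\HH^3/\Gamma$ along sufficiently long slopes. Then there is $\omega\in\D^\circ$ such that the image of $\Gamma$ in $\Aut(C_\omega)$ is the cocompact Kleinian group $\pi_1(W)$.
\end{cor}
\begin{proof}
The holonomy character of $W$ is close to $\chi_0$, and an irreducible representation is determined up to conjugacy by its character.
\end{proof}

The volumes of these manifolds are bounded, so only finitely many of them are arithmetic \cite{borel}. Thus infinitely many non-arithmetic cocompact Kleinian groups are induced on rational curves by automorphisms of projective $K3$ surfaces.

\section{An application to Coble surfaces}

By a Coble surface we mean the quotient $S$ of a $K3$ surface by an anti-symplectic involution whose fixed locus is one smooth rational curve. The image $B_S$ of this curve is the unique member of $|-2K_S|$.

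We recall Nikulin's classification \cite[Section 4]{nikulin81}. Suppose that the invariant lattice of an anti-symplectic involution has rank $r\neq10$ and discriminant $\pm2^l$. Then its fixed locus consists of a curve of genus $(22-r-l)/2$ and $(r-l)/2$ further rational curves. So Coble surfaces correspond to $(r,l)=(11,11)$, and these involutions of $\Lambda$ form one conjugacy class. Coble surfaces form an irreducible family of dimension $9$. Its general member is the blow-up of $\PP^2$ at the nodes of a rational sextic, with $B_S$ the strict transform of the sextic \cite{dolgachev-kondo}.

To place this family inside $\D$, we multiply an involution of a Kummer surface by the reflections in some of its fixed curves. This device is taken from the last section of \cite{ohashi}, where it relates a degenerate Enriques involution to the nearby free ones.

\begin{thm}\label{coble}
Let $\Gamma=\Gamma_{\Z[i]}(2)$.
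\begin{enumerate}
\item $\Gamma$ acts on a very general Coble surface $S$, and the action on $B_S$ is faithful.
\item Every character of $\Gamma$ near $\chi_0$ comes from an action of $\Gamma$ on a Coble surface $S$ by restriction to $B_S$. This includes the holonomy characters of all sufficiently long Dehn fillings.
\end{enumerate}
\end{thm}
\begin{proof}
Let $E=\C/\Z[i]$ and $A=E\times E$. Multiplication by $i$ induces an anti-symplectic involution $\sigma$ of $X$, which commutes with $\Gamma$ and acts trivially on $M$. With $t=(1+i)/2$, the points of $A$ fixed by $i$ are
\[
0,\quad a_1=(t,0),\quad a_2=(0,t),\quad a_3=(t,t).
\]
The fixed locus of $\sigma$ consists of the four corresponding exceptional curves. So the invariant lattice $\Lambda^\sigma$ has $(r,l)=(14,8)$.

Let $\theta$ be the product of $\sigma^*$ and the reflections in $N_{a_1},N_{a_2},N_{a_3}$. It is an involution of $\Lambda$ which commutes with $\Gamma$ and fixes $M\oplus\Z\delta$. Its invariant lattice $\Lambda^\theta$ is the kernel of the map $\Lambda^\sigma\to\Z^3$ given by intersection with the $N_{a_j}$. This map is surjective, because the images in $X$ of $E\times0$, $0\times E$ and the diagonal go to the standard basis. Hence $\Lambda^\theta\oplus\bigoplus_j\Z N_{a_j}$ has index $8$ in $\Lambda^\sigma$. It follows that $\Lambda^\theta$ has rank $11$ and discriminant $2^8\cdot8^2/8=2^{11}$. Therefore
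\[
\D_\theta=\{[\omega]\in\D\mid\theta\omega=-\omega\}
\]
is a connected component of the period domain of Coble surfaces. It contains $\omega_0$.

Choose $\eta$ with $(N_a,\eta)>0$ for all $a\neq0$. Let $\omega\in\D_\theta\cap\D^\circ$, and suppose that
\begin{enumerate}
\item[(a)] $\theta$ preserves the set of positive roots of $R(\omega)$;
\item[(b)] $\rho_\omega(\Gamma)$ is not virtually abelian.
\end{enumerate}
By (a), $\theta$ is induced by an involution of $Y_\omega$, and the quotient is a Coble surface $S_\omega$ with an action of $\Gamma$. The involution preserves $C_\omega$ and commutes with $\rho_\omega(\Gamma)$. A nontrivial element of $\PSL_2(\C)$ has virtually abelian centralizer, so by (b) the involution fixes $C_\omega$ pointwise. Hence $C_\omega$ maps isomorphically onto $B_{S_\omega}$, and $\Gamma$ acts on $B_{S_\omega}$ by $\rho_\omega$.

(1) The manifold $\D_\theta\cap\D^\circ$ is connected and contains $\omega_0$. So $\rho_\omega$ is injective at its very general point, and (b) holds there. At such a point $NS(Y_\omega)=\Lambda^\theta\subset NS(X)$. By Lemma \ref{basic} (3), $R(\omega)$ consists of those $\pm N_a$ which are fixed by $\theta$, that is, of $\pm\delta$. So (a) holds too. By the Torelli theorem, a very general Coble surface is isomorphic to such an $S_\omega$ or to its complex conjugate, and (1) follows.

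(2) Near $\omega_0$, the locus $\D_\theta$ is defined by $\eps_{ia}=-\eps_a$ for the six pairs $\{a,ia\}$ with $ia\neq a$. Its image in the $z$-coordinates is the $9$-dimensional subspace $Z$ defined by $z_{ia}=z_a$. The six pairs correspond to the six cusps. We have $\wp''(i/2)=\wp''(1/2)\neq0$. By Proposition \ref{derivative}, the differential on $Z$ attached to the cusp of $\{a,ia\}$ is a nonzero multiple of
\[
2\wp''(1/2)\,dz_a+\wp''(t)\,dz_{a_j}
\]
for some $j$. Hence the six functions $\tau_E\circ\Psi$, together with $z_{a_1},z_{a_2},z_{a_3}$, are local coordinates on $Z$.

So every character near $\chi_0$ equals $\chi(\omega)$ for some $\omega\in\D_\theta$ near $\omega_0$ with all three $\eps_{a_j}$ nonzero. The positive roots of $R(\omega)$ are then $\delta$ and the pairs $N_a,N_{ia}$ with $\eps_a=0$, so (a) holds. Condition (b) holds near $\omega_0$, because a Schottky subgroup of $\Gamma$ remains Schottky under small deformations. This proves (2).
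\end{proof}

\begin{rem}\label{remains}
Coble's problem reduces to a problem on the groups $\Gamma_A$. Let $S$ be a very general Coble surface. Its $K3$ cover has Picard lattice $(U\oplus E_8)(2)\oplus\Z\delta$, and $\Aut(S)$ acts faithfully on $U\oplus E_8$. A primitive sublattice $L\subset U\oplus E_8$ of rank four which contains a hyperbolic plane is the N\'eron--Severi lattice of an abelian surface $A$ \cite{shioda-mitani}. The cover of $S$ is then one of the surfaces $Y_\omega$ attached to $A$, and so $\Gamma_A\subset\Aut(S)$.

Suppose that some $g\neq1$ in $\Aut(S)$ fixes $B_S$ pointwise. Choose a primitive isotropic vector $e\in U\oplus E_8$ with $ge\neq e$, and a lattice $L$ as above containing $e$ and $ge$. Let $u,v\in\Gamma_A$ be nontrivial unipotent elements fixing $e$ and $ge$ respectively. They do not commute. But $u$ and $g^{-1}vg$ commute, since both are unipotent and fix $e$. Hence $[u,v]$ is a nontrivial element of $\Gamma_A$ which fixes $B_S$ pointwise.

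Thus $\Aut(S)$ is faithful on $B_S$ if and only if all these subgroups $\Gamma_A$ are. Theorem \ref{main1} shows that each $\Gamma_A$ is faithful at a very general point of its $15$-dimensional domain $\D$. What remains open is whether this persists on the $9$-dimensional subdomain of Coble surfaces for every $L$. In Theorem \ref{coble} it persists because that subdomain passes through the Kummer point.
\end{rem}

\end{document}
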